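\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Coloring Rectangles in a Short Proof]{Coloring Rectangles: A Short Proof of the \texorpdfstring{$O(\omega\log\omega)$}{O(omega log omega)} Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020, Chalermsook and Walczak showed that axis-parallel rectangles with clique number $\omega$ can be colored with $O(\omega\log\omega)$ colors in polynomial time.
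We give a short, self-contained proof of their theorem.
A single greedy pass assigns a level to each rectangle, and one lemma about these levels replaces their hierarchical decomposition and its analysis.
We also include a short derivation of the resulting $O(\log\log n)$-approximation for the maximum weight independent set of rectangles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Coloring of Rectangles}

A coloring of a family $\cR$ of axis-parallel rectangles must give distinct colors to rectangles that meet.
The least number of colors, $\chi(\cR)$, is at least the clique number $\omega=\omega(\cR)$, the largest number of pairwise intersecting members of $\cR$.
Answering a question of Bielecki~\cite{Bie}, Asplund and Gr\"unbaum~\cite{AG} proved in 1960 that $\chi(\cR)=O(\omega^2)$.
Chalermsook~\cite{Cha} obtained $O(\omega\log\omega)$ for families in which no rectangle contains another, and Chalermsook and Walczak~\cite{CW} removed that restriction.
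To our knowledge, their bound has not been improved and has no other proof in the literature.
The known lower bounds are linear in $\omega$; see~\cite{Kos}.

\subsection*{Maximum Weight Independent Set of Rectangles (MWISR)}

This problem asks for a heaviest set of pairwise disjoint rectangles among $n$ weighted ones.
Chan and Har-Peled~\cite{CH} approximated it within a factor of $O(\log n/\log\log n)$, and the coloring theorem of~\cite{CW} lowered the factor to $O(\log\log n)$.
For unit weights, that factor goes back to Chalermsook and Chuzhoy~\cite{CC}, and Mitchell~\cite{Mit} has since achieved a constant.

\subsection*{Connections between Coloring and MWISR}

The clique-constrained LP maximizes $\sum_Rw_Rz_R$ over vectors $z\geq 0$ whose sum on every clique is at most $1$.
A solution can be rounded to a heavy multiset of rectangles with clique number $O(\log n)$, and the heaviest class in a coloring of that multiset is a good independent set~\cite{CC,CW}.
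The integrality ratio of this LP can be arbitrarily close to $5/2$, as shown recently by Ajwani, Gajjala, Raman, and Ray~\cite{AGRR}.

\subsection*{Our Contributions}

We give a new proof of the main theorem of~\cite{CW}.

\begin{theorem}[Chalermsook and Walczak]
\label{thm:coloring}
Axis-parallel rectangles with clique number $\omega$ can be colored with $O(\omega\log\omega)$ colors by a polynomial-time algorithm.
\end{theorem}

Our argument uses at most $160\,\omega(\log_2\omega+2)$ colors; we have not optimized the constant.
For completeness, we also derive the algorithmic consequence.

\begin{theorem}[Chalermsook and Walczak]
\label{thm:mwisr}
Given $n$ weighted rectangles, a deterministic polynomial-time algorithm finds an independent set whose weight is within a factor of $O(\log\log n)$ of the optimum of the clique-constrained LP, and hence of the optimum of MWISR.
\end{theorem}

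The proof of Theorem~\ref{thm:coloring} in~\cite{CW} bisects the family recursively and maintains a shrinking set of witness points for every rectangle.
Five lemmas then analyze these witness sets and certain covering cliques, and the quadratic bound finishes the coloring.
In our proof, each rectangle receives one level and one witness, which never change, and Lemma~\ref{lem:main} is the only substantial statement about them.

Two changes make this possible.
The first concerns the levels.
The warm-up section of~\cite{CW}, which adapts the on-line interval coloring of Kierstead and Trotter~\cite{KT}, handles a special case by looking for a clique whose $j$-th rectangle has level \emph{exactly} $j$.
We ask for level \emph{at most} $j$, which is the parking function condition of Konheim and Weiss~\cite{KW}.
With this rule, no recursive decomposition is needed.
The second change concerns the rectangles set aside at each scale.
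We select them by a direct geometric test: the rectangles they cross must have a common point.
The plan of setting aside one sparse subfamily per dyadic scale is taken from~\cite{CC,Cha,CW}, and Lemma~\ref{lem:pinned} is a known counting argument.

Section~\ref{sec:warm-up} motivates the levels.
Theorems~\ref{thm:coloring} and~\ref{thm:mwisr} are proved in Sections~\ref{sec:coloring} and~\ref{sec:mwisr}, respectively.

\section{Preliminaries}

\subsection*{Definitions}

A \emph{rectangle} is a product $R=I_R\times J_R$ of two bounded closed intervals, and its \emph{height} is the length of $J_R$.
Families are finite and may contain repeated rectangles.
Pairwise intersecting rectangles share a point, so the clique number is the largest number of rectangles through one point.

When coloring $n$ rectangles, we may assume that their heights are distinct.
Indeed, replace all coordinates by their ranks and then raise the top side of the $i$-th rectangle by $i/(n+1)$.
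This does not change which pairs intersect.

We say that $K$ \emph{crosses} $R$ if $K\neq R$, $I_K\subseteq I_R$, and $J_R\subseteq J_K$.
The relation is directed: $K$ is the tall, narrow one.
A member $K$ of a family $\cS$ is \emph{pinned in $\cS$} if some point of $K$, called a \emph{pin}, lies in every member of $\cS$ that $K$ crosses.
In particular, $K$ is pinned if it crosses nothing in $\cS$.
A pinned rectangle stays pinned when other rectangles are deleted.

\subsection*{Preliminary Results}

The next lemma is a weak form of the sparsity lemma in~\cite{CW}, which in turn comes from~\cite{LNO,Cha}.

\begin{lemma}
\label{lem:pinned}
If every member of $\cS$ is pinned in $\cS$ and $\omega(\cS)\leq d$, then $\cS$ can be colored with $10d$ colors in polynomial time.
\end{lemma}

\begin{proof}
Mark five points of each rectangle: its corners and a pin.
We claim that of any two intersecting rectangles $K,R\in\cS$, one contains a marked point of the other.
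Suppose that neither contains a corner of the other.
As $I_K$ and $I_R$ meet, we may assume that $I_R$ contains an endpoint of $I_K$.
Then $J_R$ contains no endpoint of $J_K$, so $J_R\subseteq J_K$.
Consequently $I_K$ contains no endpoint of $I_R$, so $I_K\subseteq I_R$.
Thus $K$ crosses $R$, and $R$ contains the pin of $K$.

A marked point of a rectangle lies in fewer than $d$ others, so any $m\geq 1$ members of $\cS$ form fewer than $5dm$ intersecting pairs.
Hence every non-empty subfamily has a rectangle that meets fewer than $10d$ others.
Remove such a rectangle, color the rest recursively, and give it a free color.
\end{proof}

\section{Warm-Up}
\label{sec:warm-up}

This section is only motivation.
Crossing is a partial order whose chains are cliques, so the rectangles can be distributed among $\omega$ levels with no crossing inside a level.
Applying Lemma~\ref{lem:pinned} to each level gives the quadratic bound of~\cite{AG}.
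This is wasteful when a single level contains a large clique.

For example, take $m$ tall rectangles with the same horizontal projection, staggered vertically so that none crosses another, and let all of them cross two disjoint flat rectangles.
The partial order puts the tall ones on level $1$ and the flat ones on level $2$.
Our rule will put the flat ones on level $m+1$ instead.
The tall rectangles are then pinned within the levels $1,\ldots,m$, and their $O(m)$ colors can be charged to these $m$ levels.
Lemma~\ref{lem:main} says that the rule always leaves this much room.

\section{An \texorpdfstring{$O(\omega\log\omega)$}{O(omega log omega)}-Coloring Algorithm}
\label{sec:coloring}

Fix a family $\cR$ of rectangles with distinct heights and clique number $\omega$.

\subsection*{Step 1: Levels}

A \emph{post} of a rectangle $R$ is a vertical segment $\{x\}\times J_R$ with $x\in I_R$.
For a vertical segment $\sigma$, let $\cV(\sigma)$ consist of the members of $\cR$ that contain $\sigma$ and are strictly taller than $\sigma$.
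Given levels for these rectangles, call $\sigma$ \emph{$m$-full} if
\[
\text{for each $j=1,\ldots,m$, at least $j$ members of $\cV(\sigma)$ have level at most $j$.}
\]
Every segment is $0$-full.
Shortening $\sigma$ can only enlarge $\cV(\sigma)$, so a subsegment of an $m$-full segment is $m$-full.

Going from the tallest rectangle to the shortest, define the \emph{level} of $R$ by
\[
\ell(R)=1+\max\{m\colon\text{$R$ has an $m$-full post}\}.
\]
Fix a post $\{x_R\}\times J_R$ attaining the maximum, and call it the \emph{witness} of $R$.
For every post $\sigma$ of $R$, the family $\cV(\sigma)\cup\{R\}$ is a clique, so $1\leq\ell(R)\leq\omega$.
For a set $B$ of levels, write $\cR_B=\{R\in\cR\colon\ell(R)\in B\}$.

\subsection*{Step 2: Clique Reduction}

\begin{lemma}
\label{lem:main}
Let $B=\{a+1,\ldots,b\}$, where $0\leq a<b$.
The members of $\cR_B$ that are not pinned in $\cR_B$ have clique number at most $4(|B|-1)$.
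\end{lemma}

\begin{proof}
Fix a point $q=(x,y)$, and consider the unpinned members $K$ of $\cR_B$ that contain $q$.
Since $q$ is not a pin of $K$, some rectangle $R_K\in\cR_B$ crossed by $K$ misses $q$.
As $x\in I_K\subseteq I_{R_K}$, this rectangle lies strictly above or strictly below $q$.
Also, $x_K\geq x$ or $x_K\leq x$.
These alternatives give four classes, and by symmetry it suffices to show that the class $\cC$ with $R_K$ above $q$ and $x_K\geq x$ has fewer than $b-a$ members.

Suppose not.
Let $c$ be the largest integer with $a\leq c<b$ for which $\cD=\{K\in\cC\colon\ell(K)>c\}$ has at least $b-c$ members; it exists because $c=a$ qualifies.
For $c<j\leq b$, at most $b-j$ members of $\cC$ have level above $j$, by the maximality of $c$ (trivially if $j=b$).
Therefore,
\begin{equation}
\label{eq:count}
\text{for $c<j\leq b$, at least $j-c$ members of $\cD$ have level in $\{c+1,\ldots,j\}$.}
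\end{equation}

Let $L$ be a member of $\cD$ with the leftmost witness.
Among the rectangles $R_K$ with $K\in\cD$, let $R=R_M$ have the lowest top side.
Put $\sigma=\{x_L\}\times J_R$; see Figure~\ref{fig:main}.
Every $K\in\cD$ satisfies $x_L\in[x,x_K]\subseteq I_K$.
Moreover, $K$ reaches from $q$, which is strictly below $R$, up to the top of $R_K$, which is at least as high as the top of $R$.
Hence $\cD\subseteq\cV(\sigma)$.

In particular, $x_L\in I_M\subseteq I_R$, so $\sigma$ is a post of $R$.
Also $J_R\subseteq J_L$, so $\sigma$ is a subsegment of the witness of $L$.
As $\ell(L)>c$, it follows that $\sigma$ is $c$-full.
Thus $\cV(\sigma)$ has at least $c$ members of level at most $c$.
Adding those supplied by~\eqref{eq:count}, we see that $\sigma$ is $b$-full.
This gives $\ell(R)>b$, whereas $R\in\cR_B$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.25,yscale=0.9]
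  \filldraw[fill=black!12] (-2,1) rectangle (3.5,1.6);
  \draw (-1.3,-1.1) rectangle (1.6,2.7);
  \draw (-0.8,-0.7) rectangle (2.7,2.15);
  \draw (-0.4,-0.35) rectangle (4.5,3.1);
  \draw[dashed] (1,-1.1) -- (1,2.7);
  \draw[dashed] (2.1,-0.7) -- (2.1,2.15);
  \draw[dashed] (4,-0.35) -- (4,3.1);
  \draw[line width=2.2pt] (1,1) -- (1,1.6);
  \node[left] at (1,1.3) {$\sigma$};
  \node[right] at (-2,1.3) {$R$};
  \node[below right] at (-1.3,2.7) {$L$};
  \node[below left] at (2.75,2.17) {$M$};
  \node[circle,fill,inner sep=1.2pt,label=right:$q$] at (0,0.2) {};
\end{tikzpicture}
\caption{Three members of $\cD$ with their witnesses (dashed). The leftmost witness meets $R=R_M$ in a post $\sigma$ that lies in all of them.}
\label{fig:main}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $k=\lceil\log_2\omega\rceil$.
The \emph{dyadic intervals} are $\{1,\ldots,2^k\}$, its two halves, their halves, and so on down to singletons.
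Assign each $K\in\cR$ to the largest dyadic interval $B$ such that $\ell(K)\in B$ and $K$ is pinned in $\cR_B$.
There is one, because Lemma~\ref{lem:main} with $|B|=1$ shows that $K$ is pinned in its own level.
Let $\cT_B$ be the family assigned to $B$.
Since $\cT_B\subseteq\cR_B$, all its members are pinned in $\cT_B$.

We have $\omega(\cT_B)\leq 8|B|$.
This is clear for $B=\{1,\ldots,2^k\}$.
Any other $B$ is a half of a dyadic interval $B'$, and no member of $\cT_B$ is pinned in $\cR_{B'}$, so Lemma~\ref{lem:main} gives $\omega(\cT_B)\leq 4|B'|=8|B|$.
By Lemma~\ref{lem:pinned}, we can color each $\cT_B$ with its own $80|B|$ colors.
The dyadic intervals of any one size partition $\{1,\ldots,2^k\}$, and there are $k+1$ sizes.
The total number of colors is therefore at most
\[
80\cdot 2^k(k+1)\leq 160\,\omega(\log_2\omega+2).
\]

All steps take polynomial time.
To compute $\ell(R)$, it suffices to examine the posts of $R$ that lie on left sides of rectangles: sliding a post $\sigma$ leftward until it reaches the left side of a member of $\cV(\sigma)\cup\{R\}$ loses no member of $\cV(\sigma)$.
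To find a pin of $K$ in $\cR_B$, or to learn that there is none, intersect $K$ with all members of $\cR_B$ that it crosses.
\end{proof}

\section{An \texorpdfstring{$O(\log\log n)$}{O(log log n)}-Approximation Algorithm for MWISR}
\label{sec:mwisr}

We follow the reduction to coloring from~\cite{CC,CW}.
In place of derandomized rounding, we use the standard greedy rule with an exponential potential, in the style of Young~\cite{You} and of Garg and K\"onemann~\cite{GK}.
The LP then appears only in the analysis.

\begin{proof}[Proof of Theorem~\ref{thm:mwisr}]
We may assume that $n\geq 3$ and that all weights $w_R$ are positive.
Let $z$ be an optimal solution of the LP, with value $w^\star$.
Let $P$ be the set of at most $n^2$ points whose first coordinate is that of a left side and whose second coordinate is that of a bottom side.
Every clique has a common point in $P$, namely the bottom left corner of its intersection.

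We build a multiset $\cM$ of input rectangles, starting from the empty one.
With $d(p)$ denoting the current number of members of $\cM$ that contain $p$, put
\[
\Phi=\sum_{p\in P}2^{d(p)}\qquad\text{and}\qquad c(R)=\sum_{p\in P\cap R}2^{d(p)}.
\]
Adding a copy of $R$ increases $\Phi$ by $c(R)$, and $1\leq c(R)\leq\Phi$.
While $\Phi<n^3$, add a copy of a rectangle that minimizes $c(R)/w_R$.
The process stops within $n^3$ steps, with $n^3\leq\Phi<2n^3$.
Thus $\omega(\cM)\leq\log_2(2n^3)$.

If $\rho$ is the minimum ratio in some step, then
\[
\rho\,w^\star\leq\sum_Rc(R)z_R=\sum_{p\in P}2^{d(p)}\sum_{R\ni p}z_R\leq\Phi.
\]
Hence adding the chosen rectangle $R$ multiplies $\Phi$ by $1+\rho w_R/\Phi\leq\exp(w_R/w^\star)$.
Since $\Phi$ grows from at most $n^2$ to at least $n^3$, the total weight of $\cM$ is at least $w^\star\ln n$.
By Theorem~\ref{thm:coloring}, we can color $\cM$ with $O(\log n\log\log n)$ colors.
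Copies of one rectangle receive distinct colors, so the heaviest color class is an independent set of the input, and its weight is $\Omega(w^\star/\log\log n)$.
\end{proof}

\end{document}
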